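\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Exact concentration rate of the Brownian bridge]{The exact concentration rate of the Brownian bridge on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact exponential rate of the probability that a Brownian bridge of duration one, joining two distant points of a Cartan-Hadamard manifold, leaves a tube around the geodesic. The rate is the length of the shortest detour that reaches the boundary of the tube. The only assumption is that the negative part of the Ricci curvature grows subquadratically, and this assumption is sharp. Under pinched negative curvature the probability is determined up to a polynomial factor. This closes the gap between the two bounds of Arnaudon and Simon and removes their hypothesis on the Christoffel symbols. The proof uses an estimate on the logarithmic time derivative of the heat kernel which holds on every Cartan-Hadamard manifold.
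\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a Cartan-Hadamard manifold of dimension $d\ge2$, that is, a complete and simply connected smooth Riemannian manifold whose sectional curvatures $\kappa$ are nonpositive. We write $\rho$ for the distance, $B(x,R)$ for closed balls, and $p_t$ for the minimal heat kernel of $\Delta/2$. Given $x\ne y$ in $M$, set $s=\rho(x,y)$. Let $\varphi$ be the unit-speed geodesic line with $\varphi(0)=x$ and $\varphi(s)=y$, and let $S=\varphi([0,s])$. Let $\{X_t,\ 0\le t\le1\}$ be the Brownian bridge from $x$ to $y$ in time one. For $r>0$ we consider the events
$$\Lambda^\varphi_r=\Big\{\sup_{t\in[0,1]}\rho(X_t,\varphi)\ge r\Big\}\ \subset\ \Lambda^S_r=\Big\{\sup_{t\in[0,1]}\rho(X_t,S)\ge r\Big\},$$
and $\Lambda_r$ will stand for either of them. The \emph{detour} through a point $z$, and the shortest detour reaching distance $r$ from $S$, are
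$$\delta(z)=\rho(x,z)+\rho(z,y)-s,\qquad D(r)=\inf\{\delta(z):\ \rho(z,S)\ge r\}.$$
Our main result is the following.

\begin{thm}\label{T1}
There are constants $c,C>0$, depending only on $d$, with the following property. Let $r>0$ and $N=\max(s,r)$, and suppose that
\begin{equation}\label{H}
\Ric\ge-(d-1)b^2\ \text{ on }B(x,10N),\quad\text{for some }b\in[1,cs].
\end{equation}
Then
$$\Big|\log\PP[\Lambda_r]+sD(r)+\tfrac12D(r)^2\Big|\ \le\ C\big(\log s+r\sqrt{bs}\,\big).$$
If moreover $\kappa\le-a^2<0$ on $M$, the right-hand side can be replaced by
$$Cb\,(r+a^{-1}\log s).$$
\end{thm}

For fixed $r$ the error is $o(s)$ as soon as $b=o(s)$. This gives a limit along every geodesic ray, under an optimal condition on the curvature.

\begin{thm}\label{T2}
Fix $x\in M$ and a unit vector $v\in T_xM$. Let $y=\exp_x(sv)$, and let $\psi_v(z)=\lim_{s\to\infty}(\rho(z,y)-s)$ be the Busemann function. If the Ricci curvature at $z$ is bounded below by $-o(\rho(x,z)^2)$ as $z\to\infty$, then for every $r>0$
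\begin{equation}\label{limit}
\lim_{s\to\infty}s^{-1}\log\PP[\Lambda_r]=-\inf\big\{\rho(x,z)+\psi_v(z):\ \rho(z,\varphi)\ge r\big\}.
\end{equation}
On the other hand, for every $\lambda>0$ there is a negatively curved Cartan-Hadamard surface with $\kappa(z)\sim-4\lambda^2\rho(x,z)^2$ on which \eqref{limit} fails for all large $r$.
\end{thm}

Under pinched curvature we obtain more, including the probability of visiting a given point. For $a>0$ put $\KK_a(r)=(2/a)\log\cosh(ar)$.

\begin{thm}\label{T3}
Suppose that $-b^2\le\kappa\le-a^2<0$, and let $r_0>0$. There is $C=C(d,a,b,r_0)$ such that, whenever $s\ge C$, $0<r\le r_0$ and $\rho(z,S)\le r_0$,
\begin{equation}\label{poly}
s^{-C}\le e^{sD(r)}\,\PP[\Lambda_r]\le s^{C},\qquad
s^{-C}\le e^{s\delta(z)}\,\PP\Big[\inf_{t\in[0,1]}\rho(X_t,z)\le1/s\Big]\le s^C.
\end{equation}
Moreover,
\begin{equation}\label{compare}
\KK_a(r)\le D(r)\le\KK_b(r)+2b^{-1}e^{-bs}.
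\end{equation}
If $M$ is a rank-one symmetric space and $-a^2$ is the maximum of its sectional curvatures, then $b$ can be replaced by $a$ in \eqref{compare}.
\end{thm}

The concentration of the bridge around a long geodesic was discovered by Eberle \cite{Eb}, in his work on spectral gaps on loop spaces, and Simon \cite{Si} found the exact rate on the hyperbolic plane. The closest earlier result, and to our knowledge the best one, is the theorem of Arnaudon and Simon \cite{AS}. They assume that $-b^2\le\kappa\le-a^2<0$, and that the Christoffel symbols and their first two derivatives are uniformly bounded in exponential charts of any fixed radius. They prove, for fixed $r$, that
$$-\KK_b(r)\le\liminf_{s\to\infty}s^{-1}\log\PP[\Lambda_r]\le\limsup_{s\to\infty}s^{-1}\log\PP[\Lambda_r]\le-\KK_a(r).$$
(We write the curvature bounds as squares. By scaling, this is the normalization in which their constants have to be read.) The two bounds agree only in constant curvature. Theorem \ref{T3} contains this statement without the hypothesis on the Christoffel symbols, identifies the rate, and improves the accuracy from $o(s)$ to $O(\log s)$. The order $\log s$ is optimal, see Remark \ref{rem}(a). On complex, quaternionic and octonionic hyperbolic spaces the upper bound of \cite{AS} turns out to be the true rate. Theorems \ref{T1} and \ref{T2} also dispense with both halves of the pinching condition.

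The exponent in Theorem \ref{T1} equals $\frac12((s+D(r))^2-s^2)$. The same expression governs bridges with fixed endpoints whose duration tends to zero, see \cite{Hs90,BCR,BN}. Those results do not apply here: after rescaling, the manifold varies with $s$, and the speed of the large deviations is $s^2$, whereas our exponent has order $s$. Global heat kernel bounds are not enough either, because they determine $\log p_1(x,y)$ only up to an error of order $bs$.

In \cite{AS} the drift of the bridge is analysed through a Bismut-type formula, and this is where derivatives of the curvature enter. We never estimate the drift pointwise. Instead, we cut out a piece of the path of length $L$ around the point of interest, and replace it by a straight piece (for the upper bound) or by a detour (for the lower bound). The heat kernel bounds are applied to this piece only, at a cost of order $bL$. Such a localization is in the spirit of Ancona's inequalities for Green functions \cite{An}. In the upper bound we operate where the path is farthest from $S$, as in the usual proof of the Morse lemma on quasi-geodesics.

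The replacement changes the duration of the path, so we need to know precisely how $p_t$ depends on $t$. Proposition \ref{time} provides this. Its proof uses the conserved energy and the Benamou-Brenier formula from the theory of Schr\"odinger bridges, see Gentil, L\'eonard and Ripani \cite{GLR} and Conforti and Tamanini \cite{CT}. Baudoin and Yang \cite{BY} have recently used bridge measures and entropy dissipation to bound $\partial_t\log p_t$ from below under a Li-Yau inequality. Here we need a two-sided bound with the exact leading constant.

We do not compute the polynomial factor in \eqref{poly}, and we do not know whether the term $r\sqrt{bs}$ in Theorem \ref{T1} is optimal.

\section{Estimates on the heat kernel}

In this section and the next one, $C$ denotes constants depending only on $d$, whose value may change. They do not depend on the constant $c$ in \eqref{H}, which will be decreased finitely many times. Since $s\ge1/c$, we may regard $s$ as large. We set
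$$q_t(\ell)=(2\pi t)^{-d/2}e^{-\ell^2/2t},\qquad I(u)=su+u^2/2,$$
and $P_t(w,dz)=p_t(w,z)\,dz$, with $P_0(w,\cdot)$ the Dirac mass at $w$. Recall that for $t<1$ the law of the bridge on $[0,t]$ has density $p_{1-t}(X_t,y)/p_1(x,y)$ with respect to Brownian motion (on the event that the latter has not exploded), and that its time reversal is the bridge from $y$ to $x$.

\subsection{Gaussian bounds}

On every Cartan-Hadamard manifold one has $p_t(w,w')\le q_t(\rho(w,w'))$, see \cite{DGM} or \cite[Section 4.5]{Hs02}. Hence we may write
\begin{equation}\label{W}
p_t(w,w')=q_t(\rho(w,w'))\,e^{-W_t(w,w')},\qquad W_t\ge0.
\end{equation}
The following lemma is a local form of a classical lower bound.

\begin{lemma}\label{gauss}
Assume \eqref{H}. If $w\in B(x,5N)$, $\ell=\rho(w,w')\le3N$ and $0<t\le4$, then
$$W_t(w,w')\le C(1+b\ell+b^2t).$$
\end{lemma}

\begin{proof}
Let $h_t(\ell)$ be the heat kernel of the hyperbolic space of dimension $d$ and curvature $-b^2$, and let $\nu=(d-1)/2$. By Davies and Mandouvalos \cite{DM},
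\begin{equation}\label{DM}
h_t(\ell)\asymp q_t(\ell)\,e^{-\nu b\ell-\nu^2b^2t/2}\,(1+b\ell+b^2t)^{\nu-1}(1+b\ell),
\end{equation}
with constants depending only on $d$. In particular $h_t(\ell)\ge q_t(\ell)e^{-C(1+b\ell+b^2t)}$.

The Ricci bound holds on $B(w,5N)$. By the theorem of Cheeger and Yau \cite{CY}, the Dirichlet heat kernel of this ball with pole at its centre dominates that of the hyperbolic ball of the same radius. Applying the strong Markov property at the exit time of the hyperbolic ball, we get
$$p_t(w,w')\ge h_t(\ell)-\sup_{u\le t}h_u(5N)\ge h_t(\ell)-q_t(5N).$$
Finally $q_t(5N)\le e^{-2N^2}q_t(\ell)\le h_t(\ell)/2$ if $c$ is small enough.
\end{proof}

\subsection{The time derivative}

The next estimate requires no lower bound on the curvature.

\begin{prop}\label{time}
On every Cartan-Hadamard manifold, for all $w,w'\in M$ and $t>0$,
$$|t\,\partial_tW_t(w,w')|\le C\Big(W_t(w,w')+\log\big(2+\rho(w,w')^2/t\big)\Big).$$
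\end{prop}

\begin{proof}
After rescaling the metric we may take $t=1$. Write $\ell=\rho(w,w')$, $p=p_1(w,w')$, $\e=(2+\ell^2)^{-2}\le1/4$, and
$$H_0=W_1(w,w')+d\log(2+\ell^2)\ge1,\qquad H=\log\big(q_\e(0)/p\big)=\ell^2/2+H_0.$$
Let $J$ be the derivative of $\log p_t(w,w')$ at $t=1$. Since $J=\ell^2/2-d/2-\partial_tW_t|_{t=1}$, it suffices to prove that $|J-\ell^2/2|\le CH_0$.

For $0<u<1$ put $f_u=p_u(w,\cdot)$, $g_u=p_{1-u}(\cdot,w')$, $F=\nabla\log f_u$ and $G=\nabla\log g_u$. In this proof $X$ is the bridge from $w$ to $w'$. It is a Brownian motion with drift $G$, and $X_u$ has law $\mu_u=p^{-1}f_ug_u\,dz$.

By It\^o's formula, $\log g_u(X_u)$ is the sum of a local martingale with bracket $\int|G|^2du$ and of $\frac12\int|G|^2du$. It starts from $\log p$, and it is bounded above by $\log q_\e(0)$ on $[0,1-\e]$. Localization and monotone convergence give
\begin{equation}\label{entropy}
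\frac12\int_0^{1-\e}\!\!\int|G|^2\,d\mu_u\,du\le H.
\end{equation}
The local martingale is therefore a true martingale on $[0,1-\e]$, and so we have $\E\log g_{1-\e}(X_{1-\e})\ge\log p$. By \eqref{W}, this yields
\begin{equation}\label{ends}
\E\,\rho(X_{1-\e},w')^2\le2\e H.
\end{equation}
By time reversal, \eqref{entropy} holds for $F$ on $[\e,1]$, and \eqref{ends} holds for $\rho(w,X_\e)$.

Set $V=(G-F)/2$ and $U=(G+F)/2$, and define
$$A=\frac12\int_\e^{1-\e}\!\!\int|V|^2\,d\mu_u\,du,\qquad A'=\frac12\int_\e^{1-\e}\!\!\int|U|^2\,d\mu_u\,du.$$
Since $|V|^2+|U|^2=(|F|^2+|G|^2)/2$, we have $A+A'\le H$. By the spectral theorem, $f_u$ and $g_u$ depend smoothly on $u$ as elements of the domain of $\Delta$ in $L^2(M)$, which justifies the two integrations by parts below. First, for every $u\in(0,1)$,
$$J=\frac1{2p}\int g_u\,\Delta f_u\,dz=-\frac12\int\langle F,G\rangle\,d\mu_u=\frac12\int\big(|V|^2-|U|^2\big)\,d\mu_u,$$
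so that $(1-2\e)J=A-A'$. Second, for every bounded Lipschitz function $\chi$,
$$\frac d{du}\int\chi\,d\mu_u=\frac1{2p}\int\chi\,(g_u\Delta f_u-f_u\Delta g_u)\,dz=\int\langle\nabla\chi,V\rangle\,d\mu_u.$$
Take $\chi=\min(\rho(w,\cdot),\ell)$ and integrate over $[\e,1-\e]$. By \eqref{ends} and the Cauchy-Schwarz inequality, $\ell-2\sqrt{2\e H}\le\sqrt{2A}$. Hence $2A\ge\ell^2-4\ell\sqrt{2\e H}$, and
$$\ell^2-4\ell\sqrt{2\e H}-H\ \le\ 2A-(A+A')\ =\ (1-2\e)J\ \le\ H.$$
Since $H=\ell^2/2+H_0$, $\ell\sqrt{\e H}\le2H_0$ and $\e\ell^2\le1$, we obtain $|J-\ell^2/2|\le CH_0$.
\end{proof}

Suppose that \eqref{H} holds with $N=s$. Combining Proposition \ref{time} and Lemma \ref{gauss} gives
\begin{equation}\label{lip}
|t\,\partial_tW_t(w,w')|\le Cbs\qquad\text{for }w\in\{x,y\},\quad\rho(w,w')\le3s,\quad s^{-2}\le t\le2.
\end{equation}
It follows that
\begin{equation}\label{lip2}
W_1(x,y)-W_T(x,y)\le Cbs\,|T-1|\qquad\text{for all }T>0.
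\end{equation}
Indeed, for $|T-1|>1/2$ it is enough to use $W_T\ge0$ and $W_1(x,y)\le Cbs$.

\subsection{Two rough estimates on the bridge}

Assume \eqref{H}, and set $\eta=1/N$ and $n=\lceil N^6\rceil$. We call the multiples of $1/n$ in $[0,1]$ \emph{grid times}. Let $\Omega$ be the event that $X$ stays in $B(x,5N)$ and that, between any two consecutive grid times, its range has diameter at most $\eta$.

\begin{lemma}\label{grid}
$\PP[\Omega^c]\le e^{-5N^2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, $p_1(x,y)\ge e^{-s^2}$ if $c$ is small. By \eqref{W} and the strong Markov property at the exit time, the bridge leaves $B(x,5N)$ with probability at most $\sup_{u\le1}q_u(4N)/p_1(x,y)\le e^{-7N^2}$.

Let $w\in B(x,5N)$. The Laplacian comparison theorem gives $\Delta\rho(w,\cdot)^2\le4d$ on $B(w,\eta/2)$. If a Brownian motion started at $w$ leaves this ball before time $1/n$, then the martingale part of its squared distance to $w$ reaches $\eta^2/4-2d/n\ge\eta^2/8$, with a bracket at most $\eta^2/n$. This has probability at most $e^{-n\eta^2/128}\le e^{-N^4/128}$. On $[0,2/3]$ the density of the bridge with respect to Brownian motion is at most $Ce^{s^2}$, and the same holds for the reversed bridge. Therefore $\PP[\Omega^c]\le e^{-7N^2}+Cne^{s^2-N^4/128}$.
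\end{proof}

We shall use the volume bounds of G\"unther and Bishop, in the form
\begin{equation}\label{vol}
C^{-1}R^d\le\vol B(w,R)\le Ce^{CbR}\qquad\text{when }B(w,R)\subset B(x,10N).
\end{equation}
Note also that $\delta$ is $2$-Lipschitz, and that for $\ell_1,\ell_2\ge0$ and $t_1,t_2>0$
\begin{equation}\label{CS}
\frac{\ell_1^2}{t_1}+\frac{\ell_2^2}{t_2}\ge\frac{(\ell_1+\ell_2)^2}{t_1+t_2}.
\end{equation}

\begin{lemma}\label{rough}
{\rm(a)} For every $\delta_0\ge0$,
$$\PP\big[\Omega\cap\{\sup\nolimits_t\delta(X_t)\ge\delta_0\}\big]\le e^{-I(\delta_0)+CbN}.$$
{\rm(b)} If $\rho(z,S)\le3N/2$, then
$$\PP\big[\inf\nolimits_t\rho(X_t,z)\le\eta\big]\ge e^{-I(\delta(z))-CbN}.$$
\end{lemma}

\begin{proof}
(a) We may assume that $2\eta<\delta_0\le10N$. On the event considered, $\delta(X_t)\ge\delta_0-2\eta$ for some grid time $t\in(0,1)$. By \eqref{W}, \eqref{CS} and Lemma \ref{gauss}, the density $p_t(x,z)p_{1-t}(z,y)/p_1(x,y)$ of $X_t$ is at most $n^de^{-I(\delta(z))+Cbs}$. Integrate over $B(x,5N)$ using \eqref{vol}, and sum over $t$.

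(b) Put $v=s+\delta(z)+2\eta$ and $t=(\rho(x,z)+\eta)/v$. For $z'\in B(z,\eta)$ we have $\rho(x,z')\le tv$ and $\rho(z',y)\le(1-t)v$, and both distances are at most $3N$. By Lemma \ref{gauss} and \eqref{W}, the density of $X_t$ at $z'$ is at least $e^{-v^2/2+s^2/2-CbN}$. Integrate over $B(z,\eta)$.
\end{proof}

\section{The case of general Cartan-Hadamard manifolds}

In this section we prove Theorem \ref{T1}. For fixed $r$, the error $bN$ in Lemma \ref{rough} is at least as large as the main term. We first show that the detour through a point can be computed locally, and then use this to reduce the error.

\subsection{Some features of the detour function}

We use standard facts on nonpositive curvature \cite[Chapters II.1 and II.2]{BH}: the distance between two affinely parametrized geodesics is convex, the projection on a geodesic line or segment is $1$-Lipschitz, and angles are at most their comparison angles.

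\begin{lemma}\label{convex}
{\rm(a)} If $\rho(z,S)\ge r$, then $\delta(z)\ge\rho(z,S)D(r)/r$.

{\rm(b)} We have $D(r)\le2r$, and $D(r)=\delta(z)$ for some $z$ with $\rho(z,S)=\rho(z,\varphi)=r$. In particular $D(r)=\inf\{\delta(z):\rho(z,\varphi)\ge r\}$.
\end{lemma}

\begin{proof}
The function $\delta$ is convex and vanishes on $S$. Restricting it to the geodesic which joins $z$ to its projection on $S$ gives (a).

Hence $D(r)$ is the minimum of $\delta$ on the compact set $\Sigma=\{\rho(\cdot,S)=r\}$, on which $\delta\le2r$. Let $z$ be a minimizer. If its projection on $\varphi$ lies in $S$, we are done. Otherwise, say that this projection is $\varphi(u)$ with $u<0$. Near $z$ the set $\Sigma$ is then the sphere of radius $r$ around $x$, and $z$ is a critical point of $\rho(\cdot,y)$ on this sphere. So the geodesics from $z$ to $x$ and to $y$ are tangent, which forces $z=\varphi(-r)$ and $\delta(z)=2r$. In that case every point of $\Sigma$ is a minimizer, and we choose one which projects into $S$.
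\end{proof}

Let $u\in[0,s]$, $R>0$ and $L\ge4R$. Define
\begin{equation}\label{Bpm}
B_-=\begin{cases}B(\varphi(u-L),R)&\text{if }u-L>0,\\ \{x\}&\text{otherwise,}\end{cases}\qquad
B_+=\begin{cases}B(\varphi(u+L),R)&\text{if }u+L<s,\\ \{y\}&\text{otherwise.}\end{cases}
\end{equation}
These two sets are disjoint. Let $\omega=R/(L-R)$. When $\kappa\le-a^2<0$, we may take instead $\omega=\sinh(aR)/\sinh(a(L-R))$.

\begin{lemma}\label{local}
For all $w_\pm\in B_\pm$ and $z\in B(\varphi(u),R)$, we have $\rho(w_\pm,z)\le2L$ and
$$\big|\rho(w_-,z)+\rho(z,w_+)-\rho(w_-,w_+)-\delta(z)\big|\le4\pi R\omega.$$
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. Let $\chi(z)$ be the quantity inside the absolute value, and let $B=B(\varphi(u),R)$.

Suppose that $u+L<s$, and let $z\in B$. The centre of $B_+$ is at distance at least $L-R$ from $z$. By angle comparison, each point of $B_+$ is seen from $z$ at an angle at most $\arcsin\omega\le\pi\omega/2$ from this centre. By convexity, the segment $[z,y]$ meets $B_+$. So the angle at $z$ between $w_+$ and $y$ is at most $\pi\omega$, and
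$$|\nabla\rho(w_+,\cdot)-\nabla\rho(y,\cdot)|\le\pi\omega\quad\text{on }B.$$
If $u+L\ge s$, then $\rho(w_+,\cdot)-\rho(y,\cdot)$ vanishes identically. The same holds for $w_-$ and $x$. Thus $\chi$ is $2\pi\omega$-Lipschitz on the convex set $B$.

Now $\chi(\varphi(u))\ge0$. By convexity again the segment $[w_-,w_+]$ meets $B$, and $\chi\le0$ on this segment. So $\chi$ vanishes somewhere in $B$, which has diameter $2R$.
\end{proof}

From now on $L$ is a function of $R$. For the two assertions of Theorem \ref{T1} we choose respectively
\begin{align*}
L&=R\big(1+\sqrt{s/b}\,\big),&\omega&=\sqrt{b/s},&(\alpha,\beta)&=(\log s,\ \sqrt{bs}\,),\\
L&=4R+2a^{-1}\log s,&\omega&\le e^{-a(L-2R)}\le s^{-2},&(\alpha,\beta)&=(ba^{-1}\log s,\ b).
\end{align*}
In the second case $a\le b$, by \eqref{H}. In both cases $L\ge4R$, $\alpha\ge\log s$, $b\le\beta\le s$, and
\begin{equation}\label{error}
\Er=\Er(R):=\log s+bL+sR\omega\ \le\ 5(\alpha+\beta R).
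\end{equation}
Our goal is to prove that
\begin{equation}\label{goal}
\big|\log\PP[\Lambda_r]+I(D(r))\big|\le C(\alpha+\beta r).
\end{equation}

\subsection{Two localized estimates}

In this subsection we assume \eqref{H} with $N=s$, so that $\eta=1/s$. Powers of $s$ and $n$ are absorbed in $e^{C\Er}$. We shall use the following elementary inequality: if $0\le Kb\le s/8$, $v\ge s$, $k\ge0$ and $\tau>0$, then
\begin{equation}\label{absorb}
Kbs\tau-\frac{(k-v\tau)^2}{2\tau}\le2Kbk.
\end{equation}
This is clear if $\tau\le2k/v$. Otherwise $(k-v\tau)^2/2\tau\ge s^2\tau/8\ge Kbs\tau$. We apply it only with $K$ depending on $d$, so that $Kb\le s/8$ holds when $c$ is small.

\begin{prop}\label{upper}
For all $R\ge\eta$ and $\delta_0\ge0$,
$$\PP\Big[\Omega\cap\big\{\sup_t\rho(X_t,S)\le R-\eta,\ \ \sup_t\delta(X_t)\ge\delta_0\big\}\Big]\le e^{-I(\delta_0)+C\Er(R)}.$$
\end{prop}

\begin{proof}
By Lemma \ref{rough}(a) we may assume that $\Er<bs/10$, so that $4R\le L<s/10$. We may also assume that $2\eta<\delta_0\le2R$. Put
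$$\delta_1=\max(\delta_0-2\eta-4\pi R\omega,\,0),\qquad v=s+\delta_1\le2s.$$
Then $I(\delta_1)\ge I(\delta_0)-C\Er$.

\smallskip\noindent\emph{Choice of the piece.} Let $\varphi(\Pi(w))$ be the projection of $w$ on $S$. On the event considered there is a grid time $t\in(0,1)$ with $\delta(X_t)\ge\delta_0-2\eta$. Set $u=\Pi(X_t)$. If $u-L>0$, let $t_-$ be the last grid time before $t$ at which $\Pi(X)\le u-L$; otherwise let $t_-=0$. If $u+L<s$, let $t_+$ be the first grid time after $t$ at which $\Pi(X)\ge u+L$; otherwise let $t_+=1$. Since $\Pi(X)$ moves by at most $\eta$ between consecutive grid times, $X_{t_\pm}\in B_\pm$. By Lemma \ref{local}, $(X_{t_-},X_t,X_{t_+})$ belongs to the set $A$ of triples $(w_-,z,w_+)$ such that
$$w_-\in B(x,5s),\qquad\rho(w_\pm,z)\le2L,\qquad\rho(w_-,z)+\rho(z,w_+)\ge\rho(w_-,w_+)+\delta_1.$$

There are at most $(n+1)^3$ choices of the times. So it suffices to bound the probability $\mathsf P$ that $(X_{t_-},X_t,X_{t_+})\in A$, for deterministic grid times $t_-<t<t_+$. Write $\tau=t_+-t_-$, $\ell=\rho(w_-,w_+)$ and $k=\ell+\delta_1$. On $A$, by \eqref{W} and \eqref{CS},
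$$p_{t-t_-}(w_-,z)\,p_{t_+-t}(z,w_+)\le n^de^{-k^2/2\tau}.$$
Integrating $z$ over $B(w_-,2L)$ and using \eqref{vol}, we get
\begin{equation}\label{triple}
\mathsf P\le e^{C\Er}\iint_{w_-\in B(x,5s),\ \ell\le4L}\frac{e^{-k^2/2\tau}}{p_1(x,y)}\,P_{t_-}(x,dw_-)\,P_{1-t_+}(y,dw_+).
\end{equation}

\smallskip\noindent\emph{Replacement.} Given such $w_-$ and $w_+$, let $\sigma$ be the smallest positive multiple of $1/n$ with $\sigma\ge\ell/v$. Then $\sigma\le\ell/v+1/n\le1$. Let $T=1-\tau+\sigma\ge1/n$. Lemma \ref{gauss} and \eqref{lip2} give
$$p_\sigma(w_-,w_+)\ge e^{-v\ell/2-C\Er},\qquad
\frac{p_T(x,y)}{p_1(x,y)}\le n^{d/2}\exp\Big(\frac{s^2}2-\frac{s^2}{2T}+Cbs(\sigma+\tau)\Big).$$
Since $bs\sigma\le C\Er$, it follows that
$$\frac{e^{-k^2/2\tau}}{p_1(x,y)}\le\frac{p_\sigma(w_-,w_+)}{p_T(x,y)}\,e^{Q+C\Er},\qquad
Q=-\frac{k^2}{2\tau}+\frac{v\ell}2+\frac{s^2}2-\frac{s^2}{2T}+Cbs\tau.$$
Now we use
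$$-\frac{k^2}{2\tau}=-\frac{(k-v\tau)^2}{2\tau}-vk+\frac{v^2\tau}2,\qquad
-\frac{s^2}{2T}\le-sv+\frac{v^2T}2\le-sv+\frac{v^2(1-\tau)}2+\frac{v\ell}2+1.$$
Since $k-\ell=v-s$, we obtain, by \eqref{absorb},
$$Q\le\frac{s^2-v^2}2+1+Cbs\tau-\frac{(k-v\tau)^2}{2\tau}\le-I(\delta_1)+C\Er.$$
Thus the integrand in \eqref{triple} is at most
$$e^{-I(\delta_1)+C\Er}\sum_{j=1}^n\frac{p_{j/n}(w_-,w_+)}{p_{1-\tau+j/n}(x,y)}.$$
By the Chapman-Kolmogorov equation, each term of the sum has integral one with respect to $P_{t_-}(x,dw_-)P_{1-t_+}(y,dw_+)$. This completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $\eta\le R\le3s/2$, and suppose that $\PP[\sup_t\rho(X_t,\varphi)\le R-\eta]\ge1/2$. Then for every $z$ with $\rho(z,S)\le R$,
$$\PP\big[\inf\nolimits_t\rho(X_t,z)\le\eta\big]\ge e^{-I(\delta(z))-C\Er(R)}.$$
\end{prop}

\begin{proof}
By Lemma \ref{rough}(b) we may assume that $\Er<bs/10$, so that $4R\le L<s/10$. Let $\varphi(u)$ be the projection of $z$ on $S$, and define $B_\pm$ by \eqref{Bpm}.

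\smallskip\noindent\emph{Choice of the piece.} This time let $\varphi(\Pi(w))$ be the projection of $w$ on the whole line. The event $\Omega\cap\{\sup_t\rho(X_t,\varphi)\le R-\eta\}$ has probability at least $1/4$. On it, let $t_\pm$ be the first grid time at which $\Pi(X)\ge u\pm L$, except that $t_-=0$ if $u-L\le0$ and $t_+=1$ if $u+L\ge s$. Then $X_{t_\pm}\in B_\pm$ and $t_-<t_+$.

By the pigeonhole principle, there are deterministic grid times $t_-<t_+$ and multiples $\ell_\pm$ of $\eta$, with $2\eta\le\ell_\pm\le2L+2\eta$, such that the sets
$$A_\pm=\{w\in B_\pm:\ \ell_\pm-2\eta\le\rho(w,z)<\ell_\pm-\eta\}$$
satisfy $\PP[X_{t_-}\in A_-,\,X_{t_+}\in A_+]\ge s^{-C}$. Put $\tau=t_+-t_-$, $\ell=\rho(A_-,A_+)\le4L$ and $m=P_{t_-}(x,A_-)\,P_{1-t_+}(y,A_+)$. By \eqref{W},
\begin{equation}\label{first}
p_1(x,y)\le s^C\,m\,e^{-\ell^2/2\tau}.
\end{equation}

\smallskip\noindent\emph{Replacement.} Set $\sigma_\pm=\ell_\pm/s\in[2s^{-2},1/4]$ and $\sigma=\sigma_-+\sigma_+$, and let
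$$T_-=t_-+\sigma_-,\qquad T_+=1-t_++\sigma_+,\qquad T=T_-+T_+=1-\tau+\sigma\le3/2.$$
Fix $z'\in B(z,\eta)$ and write $v=s+\delta(z')$. For $w\in A_\pm$ we have $\rho(w,z')\le\ell_\pm$, so Lemma \ref{gauss} gives $p_{\sigma_\pm}(w,z')\ge e^{-s^2\sigma_\pm/2-C\Er}$. By the Chapman-Kolmogorov equation,
\begin{equation}\label{second}
p_{T_-}(x,z')\,p_{T_+}(z',y)\ge m\,e^{-s^2\sigma/2-C\Er}.
\end{equation}
Lemma \ref{local} gives $\ell\ge s\sigma-\delta(z')-6\eta-4\pi R\omega$. Hence, with $\Gamma=(\ell-s\tau)^2/2\tau$,
$$\frac{\ell^2}{2\tau}=\Gamma+s\ell-\frac{s^2\tau}2\ge\Gamma+s^2\sigma-s(v-s)-\frac{s^2\tau}2-C\Er.$$
Together with \eqref{first} and \eqref{second}, this yields
\begin{equation}\label{third}
\log\frac{p_{T_-}(x,z')\,p_{T_+}(z',y)}{p_1(x,y)}\ge\Gamma-s(v-s)+\frac{s^2(T-1)}2-C\Er.
\end{equation}

\smallskip\noindent\emph{Return to duration one.} Let $t=T_-/T$, which does not depend on $z'$. Define
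$$Y=\frac{\rho(x,z')^2}{2t}+\frac{\rho(z',y)^2}{2(1-t)}-\frac{v^2}2,\qquad Z=W_{T_-}(x,z')+W_{T_+}(z',y).$$
Both are nonnegative, by \eqref{CS} and \eqref{W}. The left-hand side of \eqref{third} is at most
$$-\frac YT-\frac{v^2}{2T}-Z+\frac{s^2}2+W_1(x,y)+C\log s.$$
Rearranging, we find
\begin{equation}\label{fourth}
\frac YT+Z+\Gamma+\frac{(v-sT)^2}{2T}\le W_1(x,y)+C\Er\le Cbs.
\end{equation}
If $T\le1/2$, the last term on the left is at least $s^2/4$, which is impossible when $c$ is small. So $1/2\le T\le3/2$, and the times $T_\pm$, $t$, $1-t$ all lie in $[s^{-2},2]$. By \eqref{lip} and \eqref{fourth},
$$W_t(x,z')+W_{1-t}(z',y)\le Z+Cbs|T-1|,\qquad Y-\frac YT=(T-1)\frac YT\le Cbs|T-1|.$$
Moreover $|T-1|\le\sigma+\tau$ and $bs\sigma\le C\Er$. Using \eqref{fourth} once more, and then \eqref{absorb} with $s$ and $\ell$ in place of $v$ and $k$, we get
$$Y+W_t(x,z')+W_{1-t}(z',y)-W_1(x,y)\le C\Er+Cbs\tau-\Gamma\le C\Er.$$
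By \eqref{W}, the density of $X_t$ at $z'$ is therefore at least $e^{-I(\delta(z'))-C\Er}$, hence at least $e^{-I(\delta(z))-C\Er}$. It remains to integrate over $z'\in B(z,\eta)$ and to use \eqref{vol}.
\end{proof}

\subsection{End of the proof}

Write $D=D(r)$. Since $\Lambda_r^\varphi\subset\Lambda_r^S$, we obtain \eqref{goal} by bounding $\PP[\Lambda^S_r]$ from above and $\PP[\Lambda_r^\varphi]$ from below. As $I(D)\le I(2r)\le4N^2$, Lemma \ref{grid} gives $\PP[\Omega^c]\le e^{-I(D)}$.

Take the minimizer given by Lemma \ref{convex}(b), and move it a further distance $\eta$ along its perpendicular to $\varphi$. We obtain a point $z$ such that
$$\rho(z,S)=\rho(z,\varphi)=r+\eta,\qquad I(\delta(z))\le I(D)+C.$$
If $X$ visits $B(z,\eta)$, then $\Lambda_r^\varphi$ occurs. When $r>s$ we have $bN=br\le\beta r$, so \eqref{goal} follows from Lemma \ref{rough}, applied with $\delta_0=D$ and with this point $z$. Assume from now on that $r\le s$.

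\smallskip\noindent{\bf The lower bound.} If $\PP[\Lambda_r^\varphi]\ge1/2$, there is nothing to prove. Otherwise Proposition \ref{lower} applies with $R=r+\eta$, and by \eqref{error} it gives
$$\log\PP[\Lambda_r^\varphi]\ge-I(D)-C(\alpha+\beta r).$$

\smallskip\noindent{\bf The upper bound.} The event $\Omega\cap\Lambda_r^S$ is covered by the events
$$\Omega_j=\Omega\cap\big\{r+j\eta\le\sup\nolimits_t\rho(X_t,S)\le r+(j+1)\eta\big\},\qquad0\le j\le5s^2.$$
Put $\theta_j=1+j\eta/r\ge1$. By Lemma \ref{convex}(a), $\sup_t\delta(X_t)\ge\theta_jD$ on $\Omega_j$. Apply Proposition \ref{upper} with $R=\theta_jr+2\eta$ and $\delta_0=\theta_jD$. Since $I(\theta_jD)\ge\theta_jI(D)$, there is $C_1=C_1(d)$ such that
$$\log\PP[\Omega_j]\le C_1\alpha-\theta_j\big(I(D)-C_1\beta r\big).$$
If $I(D)\le C_1\beta r$, the desired upper bound follows from $\PP[\Lambda_r^S]\le1$. Otherwise we may replace $\theta_j$ by $1$ and sum over $j$. As $\alpha\ge\log s$, we obtain
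$$\log\PP[\Lambda_r^S]\le-I(D)+C(\alpha+\beta r).$$
This proves \eqref{goal} and Theorem \ref{T1}. \qed

\section{The case of pinched curvature and symmetric spaces}

In this section we prove Theorem \ref{T3}. Constants may now depend on $d,a,b$ and $r_0$.

\begin{proof}[Proof of Theorem \ref{T3}]
We begin with \eqref{compare}. Let $z$ be as in Lemma \ref{convex}(b), with projection $\varphi(u)\in S$, and let $\ell=\rho(x,z)\ge u$. Since $\kappa\le-a^2$, comparison of right triangles gives $\cosh(a\ell)\ge\cosh(au)\cosh(ar)$. As in \cite{AS}, we deduce
$$e^{a\ell}\ge e^{au}\cosh(ar)\,\frac{1+e^{-2au}}{1+e^{-2a\ell}}\ge e^{au}\cosh(ar).$$
Adding the logarithm of this inequality to its analogue for $y$ gives
\begin{equation}\label{Ka}
D(r)\ge\KK_a(r).
\end{equation}
Note that no lower bound on the curvature was used here.

Next, let $z$ be at distance $r$ from $\varphi(s/2)$ on a perpendicular to $\varphi$. For $w\in\{x,y\}$, Toponogov's theorem gives
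$$e^{b\rho(w,z)}\le2\cosh(b\rho(w,z))\le2\cosh(bs/2)\cosh(br)=e^{bs/2}(1+e^{-bs})\cosh(br).$$
This proves the upper bound in \eqref{compare}. In a rank-one symmetric space, every geodesic lies in a totally geodesic real hyperbolic plane of the maximal curvature $-a^2$, see \cite[Chapter II.10]{BH}. Choosing $z$ in this plane, the same computation holds with $a$ in place of $b$.

The first estimate in \eqref{poly} is the second assertion of Theorem \ref{T1}, applied with $\max(b,1)$, since $D(r)\le2r_0$. For the other estimate, choose $r_1\ge r_0$ with $\KK_a(r_1)\ge2r_0+1$. By Theorem \ref{T1} and \eqref{Ka}, for large $s$,
$$\PP[\Lambda_{r_1}^S]\le e^{-2r_0s}\le\min\big(1/2,\,e^{-s\delta(z)}\big).$$
Take $R=r_1+1$, so that $\Er(R)\le C\log s$. Proposition \ref{lower} gives the lower bound. A path which visits $B(z,\eta)$ satisfies $\sup_t\delta(X_t)\ge\max(\delta(z)-2\eta,0)$. So Proposition \ref{upper}, Lemma \ref{grid} and the last display give the upper bound.
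\end{proof}

\begin{remarks}\label{rem}
(a) The error $\log s$ cannot be improved in general. Consider the real hyperbolic space of curvature $-1$ and dimension $d\ge4$, and fix $r$. Let $A$ be the set of points at a distance $h\in[r,r+1/s]$ from $\varphi$ whose projection $\varphi(u)$ satisfies $|u-s/2|\le1$. Its volume has order $1/s$. For $z\in A$, the identity $\cosh\rho(x,z)=\cosh u\cosh h$ and its analogue for $y$ give
$$\rho(x,z)^2+\rho(z,y)^2=s^2/2+s\KK_1(r)+O(1).$$
By \eqref{DM}, the density of $X_{1/2}$ on $A$ has order $s^{(d-1)/2}e^{-s\KK_1(r)}$. Hence
$$\log\PP[\Lambda_r]+sD(r)\ge\frac{d-3}2\log s-O(1).$$

\smallskip\noindent
(b) In a symmetric space of noncompact type and rank at least two, every geodesic lies in a flat plane. Hence $D(r)\le\sqrt{s^2+4r^2}-s\le2r^2/s$, and Theorem \ref{T1} gives $\log\PP[\Lambda_r]=O(\sqrt s)$ for fixed $r$. So there is no exponential concentration along any geodesic of such a space. For certain geodesics of the bidisk this was observed in \cite[Section 3.3]{AS}.
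\end{remarks}

\section{The case of unbounded curvature}

We first prove the limit \eqref{limit}. We then give two examples which show that the growth condition on the curvature cannot be relaxed.

\subsection{Proof of the limit}

Under the assumption of Theorem \ref{T2}, condition \eqref{H} holds for large $s$ with some $b=o(s)$. By Theorem \ref{T1},
$$s^{-1}\log\PP[\Lambda_r]=-D(r)+o(1).$$
By Lemma \ref{convex}(b), $D(r)$ is the infimum of $\delta$ over the set $\{\rho(\cdot,\varphi)\ge r\}$, which does not depend on $s$. By the triangle inequality, $\delta(z)$ decreases to $\rho(x,z)+\psi_v(z)$ as $s\to\infty$. The infima over $s$ and $z$ commute, and \eqref{limit} follows. \qed

\subsection{A counterexample with quadratic growth}

Consider the plane with the metric $du^2+f(u)^2d\vartheta^2$ in polar coordinates, and let $x$ be the pole. Its curvature is $-f''/f$, and the radial part of its Brownian motion has generator $\frac12\partial_u^2+\frac{f'}{2f}\partial_u$.

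Let $U$ be a ball at distance at least $r$ from $\varphi$, let $V$ be a ball centred at $x$, and let $0<\tau<1/2$. The Chapman-Kolmogorov equation gives
\begin{equation}\label{return}
\PP[\Lambda_r]\ge\PP[X_\tau\in U]\ge\vol(U)\Big(\inf_{U\times V}p_\tau\Big)^2\,\frac{P_{1-2\tau}(y,V)}{p_1(x,y)}.
\end{equation}

\begin{prop}\label{quadratic}
Let $\lambda>0$ and $f(u)=ue^{\lambda u^2}$, so that $\kappa=-6\lambda-4\lambda^2u^2$. Then for every $r>0$,
$$\liminf_{s\to\infty}s^{-1}\log\PP[\Lambda_r]\ge-2r\theta,\qquad\text{where }\theta=\lambda/\sinh\lambda<1.$$
\end{prop}

\begin{proof}
The radial drift is $1/(2u)+\lambda u$. So the radial process is the norm of the planar diffusion $d\zeta_t=d\xi_t+\lambda\zeta_t\,dt$, where $\xi$ is a Euclidean Brownian motion. The variable $\zeta_t$ is Gaussian, with mean $e^{\lambda t}\zeta_0$ and variance $(e^{2\lambda t}-1)/2\lambda$ in each coordinate. The Riemannian area is $e^{\lambda u^2}$ times the Euclidean one. With $\Phi(t)=\lambda/(1-e^{-2\lambda t})$, we obtain for $T\in[1/2,1]$
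$$p_1(x,y)\le Ce^{-s^2\Phi(1)},\qquad P_T\big(y,B(x,1/s)\big)\ge C^{-1}s^{-2}e^{-s^2\Phi(T)},$$
where $C$ depends on $\lambda$. Take $V=B(x,1/s)$ and $\tau=r/(\theta s)$. Since $\Phi'(1)=-\theta^2/2$, the last ratio in \eqref{return} is at least $\exp(-r\theta s-O(\log s))$.

Given $\e>0$, let $U=B(z,\e)$, where $z$ is at distance $r+\e$ from $x$ on the perpendicular to $\varphi$. On a complete manifold, Varadhan's formula $\tau\log p_\tau\to-\rho^2/2$ holds uniformly on compact sets, see \cite[Theorem 1.2]{BN}. Hence, for large $s$,
$$\Big(\inf_{U\times V}p_\tau\Big)^2\ge e^{-(r+4\e)^2/\tau}=e^{-(r+4\e)^2\theta s/r}.$$
Insert these bounds in \eqref{return}, and let $s\to\infty$ and then $\e\to0$.
\end{proof}

On this surface $\kappa\le-a^2$ with $a=\sqrt{6\lambda}$. By \eqref{Ka}, the infimum in \eqref{limit}, which is the limit of $D(r)$, is at least $\KK_a(r)\ge2r-2a^{-1}\log2$. This exceeds $2r\theta$ when $r$ is large. So \eqref{limit} fails, and the proof of Theorem \ref{T2} is complete. The example also shows that the upper bound $-\KK_a(r)$ of \cite{AS} does not follow from $\kappa\le-a^2$ alone.

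\subsection{A counterexample without concentration}

With slightly faster growth of the curvature, the concentration can disappear altogether.

\begin{prop}
Let $\e>0$, $g(u)=(1+u^2)^{1+\e}-1$ and $f(u)=ue^{g(u)}$. Then $\kappa\le-6$, $|\kappa|$ has order $u^{2+4\e}$ at infinity, and $\liminf_{s\to\infty}\PP[\Lambda_r]>0$ for every $r>0$.
\end{prop}

\begin{proof}
The claims on the curvature follow from $-\kappa=2g'/u+g''+g'^2$. Put $h(u)=\int_u^\infty dw/f(w)$. By convexity of $g$ we have $fh\le1/g'$, so we can choose $R\ge1$ with $\int_R^\infty fh\,du\le1/8$.

Let $T$ be the hitting time of $R$ by the radial process, and write $\PP_u$ for the law of this process started at $u>R$. Its scale function is $-h$ and its speed measure is $2f\,du$. Hence $\PP_u[T<\infty]=h(u)/h(R)$, and its Green function on $(R,\infty)$ with respect to the speed measure satisfies $G(s,u)\le h(s)$. Therefore, for $s>R$,
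$$\E_s[T;\,T<\infty]=\int_R^\infty G(s,u)\,\frac{h(u)}{h(R)}\,2f(u)\,du\le\frac14\,\PP_s[T<\infty],$$
and so $\PP_s[T\le1/2]\ge\frac12\PP_s[T<\infty]$. Take $V=B(x,R+1)$. The strong Markov property at $T$ and \eqref{W} give a constant $C$, independent of $s$, such that
$$P_{1/2}(y,V)\ge C^{-1}\PP_s[T\le1/2],\qquad p_1(x,y)\le C\,\PP_s[T<\infty].$$
The conclusion follows from \eqref{return}, with $\tau=1/4$ and a fixed ball $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
A.~Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. (2) \textbf{125} (1987), 495--536.

\bibitem{AS}
M.~Arnaudon and T.~Simon, \emph{Concentration of the Brownian bridge on Cartan-Hadamard manifolds with pinched negative sectional curvature}, Ann. Inst. Fourier \textbf{55} (2005), no.~3, 891--930.

\bibitem{BN}
I.~Bailleul and J.~Norris, \emph{Diffusion in small time in incomplete sub-Riemannian manifolds}, arXiv:1810.06328.

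\bibitem{BCR}
P.~Baldi, L.~Caramellino and M.~Rossi, \emph{Large deviation asymptotics for the exit from a domain of the bridge of a general diffusion}, arXiv:1406.4649.

\bibitem{BY}
F.~Baudoin and G.~Yang, \emph{Li-Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer-Verlag, Berlin, 1999.

\bibitem{CY}
J.~Cheeger and S.-T.~Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{CT}
G.~Conforti and L.~Tamanini, \emph{A formula for the time derivative of the entropic cost and applications}, arXiv:1912.10555.

\bibitem{DM}
E.~B.~Davies and N.~Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. (3) \textbf{57} (1988), 182--208.

\bibitem{DGM}
A.~Debiard, B.~Gaveau and E.~Mazet, \emph{Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 391--425.

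\bibitem{Eb}
A.~Eberle, \emph{Absence of spectral gaps on a class of loop spaces}, J. Math. Pures Appl. (9) \textbf{81} (2002), 915--955.

\bibitem{GLR}
I.~Gentil, C.~L\'eonard and L.~Ripani, \emph{About the analogy between optimal transport and minimal entropy}, arXiv:1510.08230.

\bibitem{Hs90}
E.~P.~Hsu, \emph{Brownian bridges on Riemannian manifolds}, Probab. Theory Related Fields \textbf{84} (1990), 103--118.

\bibitem{Hs02}
E.~P.~Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{Si}
T.~Simon, \emph{Concentration of the Brownian bridge on the hyperbolic plane}, Ann. Probab. \textbf{30} (2002), no.~4, 1977--1989.

\end{thebibliography}

\end{document}
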